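\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[all]{xy}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\renewcommand\labelitemi{--}

\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\CAlg}{\mathsf{CAlg}}
\newcommand{\Dqc}{\mathsf D_{\mathrm{qc}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Desc}{Desc}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
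\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{Descent data and phantom maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for a geometric functor out of a rigid stable tensor $\infty$-category, the Eilenberg--Moore comparison is an equivalence as soon as it is fully faithful, and that this happens precisely when a tensor power of the fibre of the unit map is \textit{phantom}. Hence, in indexed categories with such fibres, every descent morphism induces a comonadic functor, without any Beck--Chevalley condition. If that condition holds, every descent morphism is of effective descent. In particular, we obtain the derived form of the Olivier--Joyal--Tierney theorem: a map of commutative rings, or ring spectra, is of effective descent for derived categories if and only if its kernel is nilpotent after every base change of ring spectra. Mathew's descendability, a sufficient condition for descent, turns out to be necessary over rings of cardinality less than $\aleph_\omega$. Over a quasi-excellent Noetherian scheme of finite dimension, the effective descent morphisms for quasi-coherent complexes are exactly the universal submersions.
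\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Given an indexed category $\FF$ and a morphism $p:y\to x$ of its base, the functor $\FF(p)$ factors through the category of \textit{descent data}:
\[
\xymatrix{
\FF(x)\ar[rr]^-{\FF(p)}\ar[rd]_-{K_p} && \FF(y)\\
&\Desc_\FF(p)\ar[ru]&
}
\]
The morphism $p$ is of \textit{descent} if $K_p$ is fully faithful, and of \textit{effective descent} if $K_p$ is an equivalence. The first property concerns objects already given over $x$, while the second asks us to construct such objects. Deciding which morphisms have the second property is the basic problem of descent theory (\textit{e.g.}~\cite{FacetsI}).

The usual tool is monadicity. By the B\'enabou--Roubaud theorem~\cite{BR}, under the Beck--Chevalley condition, effective descent amounts to the (co)monadicity of $\FF(p)$. Lucatelli Nunes~\cite{LN} proved that functors forgetting descent data create absolute Kan extensions. He deduced that one implication needs no Beck--Chevalley condition: if $p$ is of effective descent and $\FF(p)$ has the relevant adjoint, then $\FF(p)$ is (co)monadic. Effectiveness is essential there. Already for finite preorders, there are descent morphisms that do not induce monadic functors~\cite{JS}.

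These results leave the effective descent morphisms of each particular $\FF$ to be determined. The model of a complete answer is the theorem of Olivier and Joyal--Tierney (see \cite{Olivier,Mes,FacetsIII}). For modules over ordinary commutative rings, it says that descent and effective descent coincide, and that they hold exactly for the maps that are injective after every base change.

In this paper we solve the corresponding problem for \textit{derived} categories, regarded as $\infty$-categories. The answer has to be different, since quotients by nilpotent ideals and proper surjections of Noetherian schemes are of effective descent in this setting~\cite{Mathew,HLP,BS}. These examples are explained by a condition of Mathew~\cite{Mathew}, also considered by Balmer~\cite{Balmer16}. Let $B$ be a commutative algebra in a stable tensor category, and form the fibre sequence
\[
I\xrightarrow{\ \iota\ }\one\longrightarrow B .
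\]
The algebra is \textit{descendable} if $\iota^{\otimes n}$ is null for some $n$. This implies effective descent for modules. It is not necessary, since Aoki~\cite{Aoki24} and Zelich~\cite{Zelich} found faithfully flat ring maps that are not descendable.

Our main theorem (Theorem~\ref{main}) gives the exact condition. It applies, for instance, to every colimit-preserving tensor functor $F$ between rigidly-compactly generated categories. Let $G$ be the right adjoint of $F$, and put $B=G\one$. The theorem says that \textit{the following are equivalent:}
\begin{itemize}
\item \textit{$F$ is comonadic;}
\item \textit{the Eilenberg--Moore comparison functor of $F$ is fully faithful;}
\item \textit{$\iota^{\otimes n}$ is a phantom map for some $n$, that is, it vanishes on every map from a compact object.}
\end{itemize}
The proof rests on infinite direct sums. If the descent resolution converges for every object, then it converges for direct sums, and this forces a uniform rate of convergence. The uniform rate then controls the towers attached to arbitrary descent data.

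For indexed categories with such fibres, the theorem of \cite{LN} therefore holds under a weaker hypothesis: \textit{every descent morphism induces a comonadic functor}, again without the Beck--Chevalley condition (Theorem~\ref{noBC}). Under that condition, \textit{every descent morphism is of effective descent} (Theorem~\ref{withBC}). We deduce three characterizations.
\begin{itemize}
\item A map $A\to B$ of commutative ring spectra, for instance of ordinary rings, is of effective descent for modules if and only if \textit{the kernel of $\pi_0R\to\pi_0(R\otimes_AB)$ is nilpotent for every commutative ring spectrum $R$ over $A$} (Theorem~\ref{rings}).
\item If $|\pi_*A|<\aleph_\omega$, or if $A$ is a Noetherian ring of finite dimension, then \textit{$A\to B$ is of descent if and only if it is descendable} (Theorem~\ref{converse}). The cardinal bound is optimal.
\item Over a quasi-excellent Noetherian scheme of finite dimension, or over any Noetherian local ring, a quasi-compact quasi-separated morphism is of effective descent for quasi-coherent complexes \textit{if and only if it is universally submersive} (Theorem~\ref{schemes}). The morphism need not be of finite type.
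\end{itemize}

The use of phantom maps in this context is not ours. Clausen~\cite[Section~6]{Clausen} studies them together with descendability, and Castellana and G\'omez~\cite{CG} use purity to obtain criteria for conservativity. The sufficiency of our condition is close to the results on filtered colimits of descendable maps of bounded index in \cite[Lemma~11.22]{BS} and \cite[Section~2.7]{Mann}. To our knowledge, its necessity is new, and so is the fact that descent is automatically effective. The necessary and sufficient conditions that we know in the literature concern other problems. Descendability is equivalent to descent for linear presentable categories, by an argument of Lurie~\cite[Section~3]{Mathew}, and faithfulness is equivalent to descent inside the homotopy category~\cite{Balmer12}.

In Section~\ref{sec:tensor}, we fix the setting and establish the elementary properties of the \textit{phantom exponent}. Section~\ref{sec:main} contains the proof of the main theorem. In Section~\ref{sec:descent}, we apply it to indexed categories, with and without the Beck--Chevalley condition. Section~\ref{sec:rings} treats rings and descendability. Finally, Section~\ref{sec:schemes} treats schemes. It relies on theorems of Bhatt, Bhatt--Scholze, Gabber and Rydh, which are stated there.

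\section{Tensor categories and phantom maps}\label{sec:tensor}

From now on, \textit{category} means $\infty$-category, and we follow \cite{HA}. Tensor products and pullbacks are derived unless they are called ordinary. We denote the category of spectra by $\Sp$, and mapping spectra by $\map$.

The limit of a cosimplicial object $X^\bullet$ is $\Tot X^\bullet=\lim_n\Tot_nX^\bullet$. The partial totalization $\Tot_nX^\bullet$ is the limit of a punctured $(n+1)$-cube with vertices among $X^0,\dots,X^n$ \cite[Lemma~1.2.4.17]{HA}. In a stable category, it is therefore an iterated extension of $2^{n+1}-1$ shifts of these objects, and exact functors preserve it.

\begin{defi}[Self-dual tensor category]
A \textit{tensor category} is a stable presentable symmetric monoidal category $\CC$ whose tensor product preserves colimits in each variable. We write $\Gamma=\map(\one,-):\CC\to\Sp$ and $\pi_kX=\pi_k\Gamma X$. We call $\CC$ \textit{self-dual} if $\one$ is compact and the functor
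\[
\CC\to\Fun^{\mathrm L}(\CC,\Sp),\qquad X\mapsto\Gamma(-\otimes X),
\]
is an equivalence onto the category of colimit-preserving functors.
\end{defi}

The main examples are the \textit{rigidly-compactly generated} tensor categories, that is, the compactly generated ones whose compact objects are exactly the dualizable objects. They are self-dual, since duality of compact objects gives
\[
\CC\simeq\Ind(\CC^\omega)\simeq\Ind\big((\CC^\omega)^\op\big)\simeq\Fun^{\mathrm L}(\CC,\Sp).
\]
More generally, rigid tensor categories in the sense of Gaitsgory and Rozenblyum, which need not be compactly generated, are self-dual \cite[Chapter~1, Section~9.2]{GR}.

\begin{defi}[Geometric functor]
A colimit-preserving symmetric monoidal functor $F:\CC\to\DD$ between tensor categories is \textit{geometric} if its right adjoint $G$ satisfies the projection formula, that is, if the canonical maps $X\otimes GY\to G(FX\otimes Y)$ are invertible.
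\end{defi}

The projection formula is automatic if $\CC$ and $\DD$ are rigidly-compactly generated \cite[Proposition~2.15]{BDS}. For a geometric functor, $B=G\one$ is a commutative algebra, each $GY$ is a $B$-module, $GF\simeq B\otimes-$, and $\Gamma G\simeq\Gamma$.

\begin{defi}[Phantom exponent]
A morphism $\varphi$ of a tensor category is \textit{phantom} if $\pi_0(\varphi\otimes Y)=0$ for every object $Y$. For a commutative algebra $B$, let $\iota=\iota_B:I\to\one$ be the fibre of the unit, and let $\iota^n:I^n\to\one$ be its $n$-th tensor power. The \textit{phantom exponent} $\ph(B)$ is the least $n$ for which $\iota^n$ is phantom, or $\infty$ if there is none. For a geometric functor $F$, we put $\ph(F)=\ph(G\one)$.
\end{defi}

In a rigidly-compactly generated category, it suffices to test on the duals of compact objects. We then recover the usual notion: a morphism is phantom if its composite with every map from a compact object is null.

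We say that \textit{$\iota^n$ kills $X$} if $\iota^n\otimes X$ is phantom.

\begin{lem}\label{kills}
Let $B$ be a commutative algebra in a tensor category.
\begin{enumerate}[(a)]
\item The map $\iota$ kills every $B$-module.
\item Let $X'\to X\to X''$ be a fibre sequence. If $\iota^m$ kills $X'$ and $\iota^n$ kills $X''$, then $\iota^{m+n}$ kills $X$.
\item The cofibre $Q_n$ of $\iota^n$ is an iterated extension of the $n$ objects $B\otimes I^j$, $0\le j<n$. We have $\ph(B)\le n$ if and only if $\pi_0X\to\pi_0(Q_n\otimes X)$ is injective for every $X$.
\end{enumerate}
\end{lem}
\begin{proof}
If $X$ is a module, the action is a retraction of $X\to B\otimes X$, so $\iota\otimes X$ is null.

For (b), take a class in $\pi_0(I^{m+n}\otimes X\otimes Y)$. Its image in $\pi_0(I^m\otimes X\otimes Y)$ vanishes in $\pi_0(I^m\otimes X''\otimes Y)$. This image thus comes from $\pi_0(I^m\otimes X'\otimes Y)$, and so it vanishes in $\pi_0(X\otimes Y)$.

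For (c), the cofibre of $I^{j+1}\to I^j$ is $B\otimes I^j$. The last assertion follows from the long exact sequence of $I^n\otimes X\to X\to Q_n\otimes X$.
\end{proof}

\begin{lem}\label{calculus}
Let $B$ be a commutative algebra in a tensor category $\CC$ with compact unit. Let $F:\CC\to\CC'$ and $F':\CC'\to\CC''$ be geometric functors, and let $m,n$ be positive integers.
\begin{enumerate}[(a)]
\item If there is a map of algebras $B\to B'$, then $\ph(B)\le\ph(B')$.
\item If $B$ is a filtered colimit of algebras $B_\alpha$, then $\ph(B)=\sup_\alpha\ph(B_\alpha)$.
\item We have $\ph(FB)\le\ph(B)$. If $\ph(F)\le m$ and $\ph(FB)\le n$, then $\ph(B)\le mn$.
\item We have $\ph(F)\le\ph(F'F)$. If $\ph(F)\le m$ and $\ph(F')\le n$, then $\ph(F'F)\le mn$.
\end{enumerate}
\end{lem}
\begin{proof}
In (a), $\iota_B$ factors through $\iota_{B'}$. In (b), $\iota_B^n$ is the filtered colimit of the maps $\iota_{B_\alpha}^n$, and $\pi_0$ preserves filtered colimits.

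The first part of (c) follows from $\pi_0(F\varphi\otimes Y)\cong\pi_0(\varphi\otimes GY)$. For the second part, we have
\[
\pi_0(\iota_B^n\otimes G\one\otimes Y)\cong\pi_0(\iota_{FB}^n\otimes FY)=0
\]
for every $Y$. Let $Q$ be the cofibre of $\iota_{G\one}^m$. By Lemma~\ref{kills}, $\iota_B^{mn}$ kills $Q$ and each $\pi_0X\to\pi_0(Q\otimes X)$ is injective. Hence $\iota_B^{mn}$ is phantom.

For (d), let $B'=G'\one$, where $G'$ is the right adjoint of $F'$. Then $\ph(F'F)=\ph(GB')$. We apply (a) to the algebra maps $G\one\to GB'$ and $FGB'\to B'$, and then (c) to the algebra $GB'$.
\end{proof}

In the compactly generated case, the exponent can be read off from elements.

\begin{lem}\label{elements}
Let $B$ be a commutative algebra in a rigidly-compactly generated tensor category. For a commutative algebra $R$, let $J_R$ be the kernel of the ring map $\pi_0R\to\pi_0(B\otimes R)$. For $n\ge1$, the following are equivalent.
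\begin{enumerate}[(i)]
\item $\ph(B)\le n$.
\item $J_R^{\,n}=0$ for every $R$.
\item Whenever $x\in\pi_0Y$ vanishes in $\pi_0(B\otimes Y)$, we have $x^{\otimes n}=0$ in $\pi_0(Y^{\otimes n})$.
\end{enumerate}
Moreover, $\ph(B)$ is finite if and only if every $J_R$ is a nilpotent ideal.
\end{lem}
\begin{proof}
Elements of $J_R$ lift to $\pi_0(I\otimes R)$, so products of $n$ of them lift to $\pi_0(I^n\otimes R)$. Thus (i) implies (ii).

The free commutative algebra $R=\Sym(Y^{\oplus n})$ has $Y^{\otimes n}$ as a direct summand. In this summand, $x^{\otimes n}$ is the product of the $n$ copies of $x$, which lie in $J_R$. Thus (ii) implies (iii).

Assume (iii), and write $\iota$ as a filtered colimit of maps $\kappa_\alpha:K_\alpha\to\one$ with $K_\alpha$ dualizable. The composite $K_\alpha\to\one\to B$ is null, so the class of $\kappa_\alpha$ in $\pi_0(K_\alpha^\vee)$ vanishes in $\pi_0(B\otimes K_\alpha^\vee)$. Hence each $\kappa_\alpha^{\otimes n}$ is null, and their colimit $\iota^n$ is phantom.

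Finally, if $\ph(B)=\infty$, choose algebras $R_n$ with $J_{R_n}^{\,n}\ne0$ and put $R=\prod_nR_n$. Each $R_n$ is a direct factor of $R$, so $J_R$ is not nilpotent.
\end{proof}

\section{Comparison functors and towers}\label{sec:main}

Let $F:\CC\to\DD$ be a geometric functor with right adjoint $G$. Its \textit{comparison functor} goes from $\CC$ to the category of coalgebras of the comonad $FG$. We call $F$ \textit{precomonadic} if this functor is fully faithful, and \textit{comonadic} if it is an equivalence. We use two standard facts, in the duals of the forms given in \cite[Section~4.7.3]{HA} and \cite[Section~7]{RV}.
\begin{itemize}
\item The comparison functor has a right adjoint, with unit $X\to\Tot\,(GF)^{\bullet+1}X$. So $F$ is precomonadic if and only if all these maps are invertible.
\item (Barr--Beck--Lurie.) $F$ is comonadic if and only if it is conservative and preserves the totalization of every $X^\bullet$ such that $FX^\bullet$ is split.
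\end{itemize}
The totalization of a split cosimplicial object $E^\bullet$ is a retract of $E^0$ and is preserved by every functor. In a stable category, the tower $\Tot_nE^\bullet$ is moreover constant as a pro-object \cite[Example~3.11]{Mathew}.

A tower $M_0\leftarrow M_1\leftarrow\cdots$ of abelian groups is \textit{pro-constant} if it is isomorphic, as a pro-object, to a constant tower. In this case $\lim^1M_n=0$, and $\lim M_n\to M_r$ is injective for large $r$. Pro-constant towers are closed under kernels and cokernels, because the embedding of abelian groups in pro-abelian groups is exact and fully faithful. They are also closed under extensions, by the vanishing of $\lim^1$ and the five lemma.

We need the following elementary lemma. Part (a) is a variant of Emmanouil's observation that direct sums turn the vanishing of $\lim^1$ into the Mittag-Leffler condition~\cite{Emm}.

\begin{lem}\label{towers}
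Let $M_\bullet=\bigoplus_{i\in S}M^i_\bullet$ be a direct sum of towers of abelian groups.
\begin{enumerate}[(a)]
\item If $S=\mathbb N$ and $\lim M_n=\lim^1M_n=0$, then the transition map $M^i_i\to M^i_0$ is zero for all but finitely many $i$.
\item If $M_\bullet$ is pro-constant, then $\bigoplus_i\lim_nM^i_n\to\lim_nM_n$ is an isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
We denote all transition maps by $u$. The hypothesis of (a) says that
\[
\partial:\prod_nM_n\to\prod_nM_n,\qquad (b_n)_n\mapsto(b_n-ub_{n+1})_n,
\]
is bijective. The same then holds for each summand $M^i_\bullet$. Take arbitrary elements $a_i\in M^i_i\subseteq M_i$, and solve $\partial b=(a_0,a_1,\dots)$. The component $b^i$ of $b$ in the $i$-th summand is the unique solution of $\partial b^i=(0,\dots,0,a_i,0,\dots)$, namely
\[
b^i=(u^ia_i,\dots,ua_i,a_i,0,\dots).
\]
Since $b_0$ lies in the direct sum, $u^ia_i=0$ for all but finitely many $i$. As the $a_i$ were arbitrary, (a) follows.

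In (b), the map is clearly injective. Choose $r$ such that $\lim M_n\to M_r$ is injective. Then each $\lim_nM^i_n\to M^i_r$ is injective as well. Almost all components of an element of $\lim M_n$ vanish at level $r$, and so they vanish.
\end{proof}

The next result gives the necessity of our condition. We state it for general resolutions, since this is what allows us to avoid the Beck--Chevalley condition later.

\begin{prop}[Convergence is uniform]\label{uniform}
Let $B$ be a commutative algebra in a tensor category $\CC$ with compact unit. Let $\id_\CC\to T^\bullet$ be a coaugmented cosimplicial diagram of colimit-preserving endofunctors of $\CC$, such that each $T^nX$ admits a $B$-module structure. If $X\to\Tot T^\bullet X$ is invertible for every $X$, then $\ph(B)$ is finite.
\end{prop}
\begin{proof}
Put $P_0=0$ and $P_n=\Tot_{n-1}T^\bullet$ for $n\ge1$. Let $J_n$ be the fibre of $\id_\CC\to P_n$, so that $J_0=\id_\CC$. The functors $\pi_0J_n$ preserve direct sums. By hypothesis $\lim_n\Gamma J_nX=0$, and the Milnor sequences give
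\[
\lim\nolimits_n\pi_0J_nX=0,\qquad \lim\nolimits^1_n\pi_0J_nX=0
\]
for every $X$.

Suppose that for each $i$ there were an object $X_i$ such that $\pi_0J_iX_i\to\pi_0X_i$ is nonzero. Taking $X=\bigoplus_iX_i$ and $M^i_n=\pi_0J_nX_i$, we would contradict Lemma~\ref{towers}(a). So there is a single $n$ such that $\pi_0J_nX\to\pi_0X$ is zero for all $X$. Equivalently, the bottom arrow of the commutative square
\[
\xymatrix{
\pi_0(I^m\otimes X)\ar[r]\ar[d]&\pi_0(I^m\otimes P_nX)\ar[d]\\
\pi_0X\ar[r]&\pi_0P_nX
}
\]
is injective for all $X$. Take $m=2^n-1$. The object $P_nX$ is an iterated extension of $m$ objects admitting $B$-module structures. By Lemma~\ref{kills}, the right arrow is zero. Hence so is the left one, and $\iota^m$ is phantom.
\end{proof}

\begin{theo}[Main Theorem]\label{main}
Let $F:\CC\to\DD$ be a geometric functor, and assume that $\CC$ is self-dual. The following are equivalent.
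\begin{enumerate}[(i)]
\item $F$ is comonadic.
\item $F$ is precomonadic.
\item $\ph(F)$ is finite.
\end{enumerate}
\end{theo}
\begin{proof}
Let $B=G\one$. Clearly (i) implies (ii). By Proposition~\ref{uniform} for $T^\bullet=(GF)^{\bullet+1}$, (ii) implies (iii).

Assume that $\iota^N$ is phantom, and let $Q$ be its cofibre. For every $W$ and $k$, the long exact sequence breaks into short exact sequences
\[
0\to\pi_kW\to\pi_k(Q\otimes W)\to\pi_k(\Sigma I^N\otimes W)\to0 .
\]
Splicing this with the same sequence for $\Sigma I^N\otimes W$, we get an exact sequence
\begin{equation}\label{copresentation}
0\to\pi_kW\to\pi_k(Q\otimes W)\to\pi_k(Q\otimes\Sigma I^N\otimes W),
\end{equation}
natural in $W$. We verify the hypotheses of the Barr--Beck--Lurie theorem.

\begin{itemize}
\item \textit{$F$ is conservative.} If $FX=0$, then $B\otimes X=0$, and so $Q\otimes X=0$ by Lemma~\ref{kills}(c). By \eqref{copresentation}, $\Gamma(Y\otimes X)=0$ for every $Y$. Self-duality gives $X=0$.
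\end{itemize}

Now let $X^\bullet$ be a cosimplicial object such that $FX^\bullet$ is split. Put $X_n=\Tot_nX^\bullet$ and $X=\lim_nX_n$.

\begin{itemize}
\item \textit{For every $Y$, all the towers $\pi_k(Y\otimes X_n)$ are pro-constant.} Let $\mathcal Y$ be the class of objects $Y$ with this property. It is closed under extensions, by the long exact sequence. It contains every object of the form $B\otimes Y$, because the cosimplicial spectrum
\[
\Gamma(B\otimes Y\otimes X^\bullet)\simeq\Gamma(Y\otimes GFX^\bullet)
\]
is split. By Lemma~\ref{kills}(c), it contains every object of the form $Q\otimes Y$. Taking $W=Y\otimes X_n$ in \eqref{copresentation}, we see that $\pi_k(Y\otimes X_n)$ is the kernel of a map of pro-constant towers. Hence every $Y$ lies in $\mathcal Y$.

\item \textit{For every $Y$, the canonical map}
\begin{equation}\label{preserved}
\Gamma(Y\otimes X)\to\lim\nolimits_n\Gamma(Y\otimes X_n)=\Tot\Gamma(Y\otimes X^\bullet)
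\end{equation}
\textit{is invertible.} Denote its codomain by $\Phi(Y)$. By the previous step, the $\lim^1$ terms vanish and $\pi_k\Phi(Y)=\lim_n\pi_k(Y\otimes X_n)$. The previous step applies also when $Y$ is a direct sum, so Lemma~\ref{towers}(b) shows that $\Phi$ preserves direct sums. Being exact, it preserves all colimits.

Thus the pointwise limit $\Phi$ of the functors $\Gamma(-\otimes X_n)$ lies in the full subcategory $\Fun^{\mathrm L}(\CC,\Sp)$, and it is their limit there. The equivalence $\CC\simeq\Fun^{\mathrm L}(\CC,\Sp)$ preserves limits, so $\Gamma(-\otimes X)\to\Phi$ is invertible.

\item \textit{$F$ preserves the totalization of $X^\bullet$.} Let $Z=\Tot FX^\bullet$, and let $C$ be the cofibre of $FX\to Z$. The functor $\Gamma(Y\otimes G-)$ preserves the split totalization $Z$. It therefore sends $FX\to Z$ to the map \eqref{preserved} for the object $Y\otimes B$, which is invertible. By self-duality, $GC=0$.

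It follows that $\map(D,C)=0$ for every $D$ in the image of $F$, and hence for every $D$ in the thick subcategory generated by that image. Since $Z$ is a retract of $FX^0$, this subcategory contains $C$. Hence $C=0$.
\end{itemize}
Therefore $F$ is comonadic.
\end{proof}

\begin{rem}[Absolute limits]
The argument of \cite{LN} rests on the creation of absolute limits. In the proof above, the limit $X$ is not shown to be absolute. By \eqref{preserved} and self-duality, it is preserved by every colimit-preserving functor $\CC\to\Sp$, and this weaker property is enough.
\end{rem}

\begin{rem}[Compactness of the unit]
Some hypothesis on $\CC$ is needed. Let $\CC$ be the category of complexes of $\mathbb F_2$-vector spaces with a coherent action of the group $C_2$. The forgetful functor $F$ is geometric. It is conservative and preserves limits, so it is comonadic. The generator of $H^1(C_2;\mathbb F_2)=\pi_0(\Sigma\one)$ is sent to zero by $F$, so its $n$-th power lifts to $\pi_0(I^n\otimes\Sigma^n\one)$. All these powers are nonzero, whence $\ph(F)=\infty$.
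\end{rem}

\section{Descent morphisms and comonadicity}\label{sec:descent}

Let $\mathbb S$ be a category with pullbacks. By a \textit{self-dual indexed category} $\FF$ on $\mathbb S$, we mean a functor from $\mathbb S^\op$ to the category of self-dual tensor categories and geometric functors.

\begin{defi}[Descent morphism]
Let $p:y\to x$ be a morphism of $\mathbb S$, with \v Cech nerve $y_n=y\times_x\dots\times_xy$ ($n+1$ factors). The category of \textit{descent data} is
\[
\Desc_\FF(p)=\Tot\FF(y_\bullet),
\]
and the augmentation induces a functor $K_p:\FF(x)\to\Desc_\FF(p)$. We say that $p$ is of \textit{$\FF$-descent} if $K_p$ is fully faithful, and of \textit{effective $\FF$-descent} if $K_p$ is an equivalence.
\end{defi}

\begin{theo}[Descent implies comonadicity]\label{noBC}
Let $\FF$ be any self-dual indexed category. If $p$ is of $\FF$-descent, then $\FF(p)$ has finite phantom exponent and is comonadic.
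\end{theo}
\begin{proof}
Let $F_n:\FF(x)\to\FF(y_n)$ be the functor induced by $y_n\to x$, and let $G_n$ be its right adjoint. Put $T^n=G_nF_n$. We have $\map(F_nX',F_nX)\simeq\map(X',T^nX)$, so the Yoneda lemma gives a coaugmented cosimplicial functor $\id\to T^\bullet$ with
\[
\map(K_pX',K_pX)\simeq\Tot\map(F_\bullet X',F_\bullet X)\simeq\map(X',\Tot T^\bullet X).
\]
As $K_p$ is fully faithful, $X\to\Tot T^\bullet X$ is invertible for every $X$.

Each $T^n\simeq G_n\one\otimes-$ preserves colimits. Since $y_n\to x$ factors through $p$, the functor $G_n$ factors through $G_0$, and so $T^nX$ is a module over $G_0\one$. By Proposition~\ref{uniform}, $\ph(\FF(p))$ is finite. We conclude by Theorem~\ref{main}.
\end{proof}

We say that $\FF$ satisfies the \textit{Beck--Chevalley condition} if, for every pullback square
\[
\xymatrix{y'\ar[r]^{g'}\ar[d]_{p'}&y\ar[d]^p\\ x'\ar[r]_g&x}
\]
the canonical transformation $g^*p_*\to p'_*g'^*$ is invertible. Here $p^*=\FF(p)$, and $p_*$ is its right adjoint. Under this condition, if $\FF(p)$ is comonadic, then $p$ is of effective $\FF$-descent. This is Lurie's form of the B\'enabou--Roubaud theorem (the dual of \cite[Corollary~4.7.5.3]{HA}).

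\begin{theo}[Descent is effective]\label{withBC}
Let $\FF$ be a self-dual indexed category satisfying the Beck--Chevalley condition. For a morphism $p$, the following are equivalent.
\begin{enumerate}[(i)]
\item $p$ is of effective $\FF$-descent.
\item $p$ is of $\FF$-descent.
\item $\FF(p)$ has finite phantom exponent.
\item $\FF(p)$ is comonadic.
\end{enumerate}
These morphisms are closed under composition and pullback, and $p$ is one of them whenever a composite $p\circ q$ is.
\end{theo}
\begin{proof}
Trivially (i) implies (ii). Theorems~\ref{noBC} and~\ref{main} give (ii)$\Rightarrow$(iii)$\Rightarrow$(iv), and the result just recalled gives (iv)$\Rightarrow$(i). The closure properties follow from Lemma~\ref{calculus}(c) and (d), using $p'_*\one\simeq g^*p_*\one$ for pullbacks.
\end{proof}

\begin{rem}[Without the Beck--Chevalley condition]
For an arbitrary self-dual indexed category, we have
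\[
\text{effective descent}\ \Longrightarrow\ \text{descent}\ \Longrightarrow\ \text{comonadicity},
\]
and neither implication can be reversed. As in \cite[Section~4]{LN}, take for $\mathbb S$ the ordinal with one non-identity morphism $p$. The \v Cech nerve of $p$ is constant, so $K_p=\FF(p)$. For a field $k$, the pullback of complexes along $\mathbb P^1_k\to\Spec k$ is fully faithful and is not an equivalence. The pullback along $\Spec(k\times k)\to\Spec k$ is comonadic and is not fully faithful.
\end{rem}

\begin{rem}[Ordinary categories]
Theorems~\ref{noBC} and~\ref{withBC} have no analogue for general ordinary indexed categories. The basic indexed category of finite preorders satisfies the Beck--Chevalley condition for left adjoints. Its descent morphisms are the maps that are surjective on chains $a\le b$. Monadicity, or equivalently effective descent, requires surjectivity on chains $a\le b\le c$~\cite{JS}.
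\end{rem}

\section{Effective descent morphisms of rings}\label{sec:rings}

For a commutative ring spectrum $A$, that is, an $\mathbb E_\infty$-ring, the category $\Mod_A$ is rigidly-compactly generated. If $A$ is an ordinary ring, it is the unbounded derived category of $A$. The indexed category $A\mapsto\Mod_A$ satisfies the Beck--Chevalley condition.

Given $A\to B$, we write $B^n$ for the $(n+1)$-fold tensor power of $B$ over $A$, and we compute $\ph(B)$ in $\Mod_A$. We denote by $\CAlg_A$ the category of commutative algebras in $\Mod_A$. They are not assumed to be connective.

\begin{theo}[Derived Olivier--Joyal--Tierney theorem]\label{rings}
For a map $A\to B$ of commutative ring spectra, the following are equivalent.
\begin{enumerate}[(i)]
\item $\Mod_A\to\Tot\Mod_{B^\bullet}$ is an equivalence.
\item $\CAlg_A\to\Tot\CAlg_{B^\bullet}$ is an equivalence.
\item $R\to\Tot(R\otimes_AB^\bullet)$ is invertible for every $R\in\CAlg_A$.
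\item $M\to\Tot(M\otimes_AB^\bullet)$ is invertible for every $M\in\Mod_A$.
\item $\ph(B)$ is finite.
\item The kernel of $\pi_0R\to\pi_0(R\otimes_AB)$ is a nilpotent ideal for every $R\in\CAlg_A$.
\end{enumerate}
\end{theo}
\begin{proof}
Passing to commutative algebras preserves limits of symmetric monoidal categories, so (i) implies (ii). Conditions (iii) and (iv) say that the functors in (ii) and (i), respectively, are fully faithful. Thus (ii) implies (iii). Every module $M$ is a retract of $\Sym(M)$, so (iii) implies (iv). Conditions (i), (iv) and (v) are equivalent by Theorem~\ref{withBC}, and (v) is equivalent to (vi) by Lemma~\ref{elements}.
\end{proof}

The equivalence of (ii) and (iii) concerns the basic indexed category of the opposite of the category of commutative ring spectra. It says that every universal effective epimorphism of that category is of effective descent.

Over an ordinary ring, a single ordinary module detects all these conditions. For a module $M$, we write $M^+=\Hom_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$.

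\begin{prop}[A test module]
If $A$ is an ordinary ring, the conditions of Theorem~\ref{rings} hold as soon as (iv) holds for $M=\bigoplus_{\mathbb N}A^+$.
\end{prop}
\begin{proof}
The proof of Proposition~\ref{uniform}, with every $X_i$ equal to $A^+$, gives an $m$ such that $\pi_0(\iota^m\otimes A^+)=0$. For a perfect complex $K$, there is a natural isomorphism $\pi_0(K\otimes A^+)\cong(\pi_0K^\vee)^+$. Hence, if $\kappa:K\to A$ factors through $\iota^m$, the map $\pi_0(\kappa^\vee):A\to\pi_0K^\vee$ is zero. This means that $\kappa$ is null. So $\iota^m$ is phantom.
\end{proof}

\subsection{Descendability}

A descendable algebra has finite phantom exponent. The converse holds whenever long composites of phantom maps vanish. The bounds on such composites that we use are of a standard kind (see \cite{Christensen}), and we include the arguments.

\begin{theo}[Converse of Mathew's theorem]\label{converse}
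Let $A$ be either a commutative ring spectrum with $|\pi_*A|<\aleph_\omega$, or an ordinary Noetherian ring of finite Krull dimension. A map $A\to B$ is of descent for modules if and only if it is descendable.
\end{theo}
\begin{proof}
By Theorem~\ref{rings}, we have to prove that, if $\iota^n$ is phantom, then some power of $\iota$ is null. The map $\iota^{nr}$ is a composite of $r$ phantom maps. So it suffices to find an $r$ such that every composite of $r$ phantom maps ending at $A$ is null.

\begin{itemize}
\item Assume that $|\pi_*A|\le\aleph_k$. The homotopy category $\mathcal P$ of perfect modules has a skeleton with at most $\aleph_k$ morphisms. Flat modules over such an additive category have projective dimension at most $k+1$~\cite{Simson}. This applies to the $\mathcal P$-module $hX=\pi_0\map(-,X)$ for any $X$, since it is a filtered colimit of representables.

Put $X_0=X$. Choose a map $P_j\to X_j$ from a sum of perfect modules such that $hP_j\to hX_j$ is surjective, and let $X_{j+1}$ be its cofibre. Every phantom map out of $X_j$ factors through $X_{j+1}$. By induction, every composite of $j$ phantom maps out of $X$ factors through $X_j$.

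Up to shifts, $hX_j$ is a $j$-th syzygy of $hX$. So $hX_{k+1}$ is projective, and it splits off $hP_{k+1}$. Maps out of $P_{k+1}$ correspond bijectively to maps out of $hP_{k+1}$, so this splitting comes from a summand of $P_{k+1}$. That summand maps to $X_{k+1}$ by an equivalence. Hence phantom maps out of $X_{k+1}$ are null, and we can take $r=k+2$.

\item Assume that $A$ is Noetherian of dimension $d$. For an ordinary module $M$, we have $\pi_0\map(X,M^+)\cong\pi_0(X\otimes M)^+$. So every phantom map into a shift of a summand of $M^+$ is null. Also, $\Ext^i(L,M^+)=0$ for $L$ flat and $i>0$.

If $L$ is flat, then $L\to L^{++}$ is a pure embedding into a flat module, so its cokernel is flat. Put $L_0=A$ and $L_{j+1}=L_j^{++}/L_j$. Flat $A$-modules have projective dimension at most $d$ \cite[Part~II, Section~3.2]{RG}. Hence
\[
\Ext^1(L_{d+1},L_d)\cong\Ext^{d+1}(L_{d+1},A)=0,
\]
and $L_d$ is a summand of $L_d^{++}$. A phantom map into a shift of $L_j$ vanishes in the corresponding shift of $L_j^{++}$, so it factors through a shift of $L_{j+1}$. Thus a composite of $d$ phantom maps ending at $A$ factors through $\Sigma^{-d}L_d$, and we can take $r=d+1$.\qedhere
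\end{itemize}
\end{proof}

\begin{rem}
Descendable maps satisfy descent for linear presentable stable categories \cite[Section~3]{Mathew}. For the rings of Theorem~\ref{converse}, this much stronger form of descent therefore follows from condition (iv) of Theorem~\ref{rings}.

The bound $\aleph_\omega$ is optimal. A faithfully flat map has exponent at most $1$, since $\pi_0M\to\pi_0(M\otimes_AB)$ is always injective. Aoki~\cite{Aoki24} gives a faithfully flat map of Boolean rings of cardinality $\aleph_\omega$ that is not descendable.
\end{rem}

\section{Effective descent morphisms of schemes}\label{sec:schemes}

\textit{In this section, all schemes are quasi-compact and quasi-separated.} On spectral schemes with these properties, the categories $\Dqc(X)$ of quasi-coherent complexes are rigidly-compactly generated and satisfy the Beck--Chevalley condition \cite[Sections~3.4.2 and~9.6.1]{SAG}. So Theorem~\ref{withBC} applies to every morphism $f:Y\to X$ of ordinary schemes, with the derived \v Cech nerve. We write $\ph(f)=\ph(f^*)$.

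The morphism $f$ is a \textit{v-cover} if every map $\Spec V\to X$, with $V$ a valuation ring, lifts to $Y$ after a faithfully flat extension of valuation rings $V\subseteq W$. An \textit{h-cover} is a finitely presented v-cover. We use the following results, in which $X$ is Noetherian.

\begin{enumerate}[(A)]
\item (Rydh \cite[2.8, 2.9 and 3.12]{Rydh}.) In the definition of a v-cover of $X$, it suffices to consider discrete valuation rings $V$. The v-covers of $X$ are exactly the \textit{universal submersions}: the morphisms all of whose ordinary base changes are topological quotient maps. Every h-cover of $X$ is refined by a composite $U\to Z\to X$, where $Z\to X$ is proper and surjective and $U$ is the disjoint union of a finite affine open cover of $Z$.
\item (Bhatt--Scholze \cite[Proposition~11.25]{BS}.) If $f:Y\to X$ is an h-cover, then $f_*\OO_Y$ is descendable.
\item (Bhatt \cite{Bhatt}.) If $X$ is affine and regular, and $g:Z\to X$ is proper and surjective, then $\OO_X\to g_*\OO_Z$ has a retraction in $\Dqc(X)$.
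\item (Gabber \cite[Expos\'e~VII, Th\'eor\`eme~1.1]{ILO}.) If $X$ is quasi-excellent, it has an h-cover by a regular scheme.
\end{enumerate}

To pass from h-covers to arbitrary v-covers, we need a bound on the exponent that depends only on $X$. The idea of combining (B) and (D) to reduce to regular schemes is due to Aoki~\cite{Aoki21}. Closely related finiteness results, for an invariant attached to birational derived splinters, are proved in \cite{Splinters} for quasi-excellent schemes and for Noetherian local rings.

\begin{lem}\label{zariski}
Let $Z$ be a scheme, and let $n\ge1$ be such that $H^i(Z,-)$ vanishes on quasi-coherent sheaves for all $i\ge n$. If $u:U\to Z$ is the disjoint union of a finite affine open cover, then $\ph(u)\le n$. Such an $n$ always exists.
\end{lem}
\begin{proof}
The functor $\Gamma$ has finite cohomological amplitude on $\Dqc(Z)$ \cite[Tag~08D5]{Stacks}. This gives the existence of $n$. By reduction to bounded complexes, it also gives $\pi_0(\tau^{\le-n}W)=0$ for every $W$.

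The morphism $u$ has a section over each member of the cover, so $\iota$ is locally null. Hence each map $I^{j+1}\otimes W\to I^j\otimes W$ is zero on cohomology sheaves. If $W'\to W''$ is any map with this property, then $\tau^{\le-i}W'\to\tau^{\le-i}W''$ factors through $\tau^{\le-i-1}W''$.

Every map $\OO_Z\to I^n\otimes W$ factors through $\tau^{\le0}(I^n\otimes W)$. After $n$ steps, we find that its composite with $\iota^n\otimes W$ factors through $\tau^{\le-n}W$. This composite is therefore null.
\end{proof}

\begin{prop}\label{regular}
Let $A$ be a regular Noetherian ring of finite dimension $d$. Every v-cover $f$ of $X=\Spec A$ satisfies $\ph(f)\le\max(d,1)$.
\end{prop}
\begin{proof}
Put $n=\max(d,1)$. We may assume that $A$ is a domain. By Lemma~\ref{calculus}(d), we may replace $f$ by any refinement. In particular, we may assume that its domain is $\Spec B$. The finitely generated $A$-subalgebras of $B$ give h-covers, so by Lemma~\ref{calculus}(b) we may assume that $f$ is an h-cover.

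By (A), we may then assume that $f$ is a composite $U\xrightarrow{u}Z\xrightarrow{g}X$ as described there. We replace $Z$ by the reduced closure of a closed point of its generic fibre, and we restrict the open cover. Now $Z$ is integral, and $g$ is proper, surjective and generically finite.

If $z\in Z$ is not the generic point and $x=g(z)$, the dimension inequality gives
\[
\operatorname{trdeg}_{\kappa(x)}\kappa(z)\le\dim\OO_{X,x}-\dim\OO_{Z,z}\le d-1 .
\]
So all fibres of $g$ have dimension less than $n$. By the theorem on formal functions, $H^i(Z,-)$ vanishes for $i\ge n$ on coherent sheaves, and hence on quasi-coherent ones. Lemma~\ref{zariski} gives $\ph(u)\le n$, and (C) gives $\ph(g)\le1$. We conclude by Lemma~\ref{calculus}(d).
\end{proof}

\begin{theo}[Effective descent and universal submersions]\label{schemes}
Let $X$ be a quasi-excellent Noetherian scheme of finite dimension, or the spectrum of a Noetherian local ring. There is an integer $N$, depending only on $X$, such that the following are equivalent for every morphism $f:Y\to X$.
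\begin{enumerate}[(i)]
\item $f$ is of effective $\Dqc$-descent.
\item $f$ is of $\Dqc$-descent.
\item $f$ is a universal submersion.
\item $\ph(f)\le N$.
\end{enumerate}
\end{theo}
\begin{proof}
By Theorem~\ref{withBC}, both (i) and (ii) say that $\ph(f)$ is finite. In view of (A), two statements remain to be proved.

\begin{itemize}
\item \textit{The exponents of the v-covers of $X$ are bounded.} Suppose first that $X$ is quasi-excellent of finite dimension. By (D), there is an h-cover $g:X'\to X$ with $X'$ regular, and we may take $X'$ affine. It has finite dimension, being of finite type over $X$. By (B), $\ph(g)\le m$ for some positive integer $m$.

If $f$ is a v-cover, so is its ordinary base change $f':Y'\to X'$. Since $gf'$ factors through $f$, Lemma~\ref{calculus}(d) and Proposition~\ref{regular} give
\[
\ph(f)\le\ph(gf')\le m\cdot\max(\dim X',1).
\]

If $X=\Spec A$ with $A$ local, we argue in the same way with $g:\Spec\widehat A\to X$. This map is faithfully flat, so $\ph(g)\le1$. The completion $\widehat A$ is excellent and of finite dimension, so the exponents of its v-covers are bounded by the first case.

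\item \textit{If $\ph(f)$ is finite, then $f$ is a v-cover.} Consider $\Spec V\to X$, where $V$ is a discrete valuation ring with uniformizer $t$. We restrict to an affine open subset $\Spec A$ containing its image, and replace the domain of $f$ by the disjoint union $\Spec B$ of a finite affine open cover. By Lemmas~\ref{calculus} and~\ref{zariski}, we still have $\ph(B)\le n$ for some $n\ge1$.

Let $C$ be the ordinary tensor product of $V$ and $B$ over $A$, and let $\overline C$ be its quotient by the $t$-power torsion. Suppose that $t\overline C=\overline C$. Then $t^k(1-tc)=0$ for some $k\ge0$ and $c\in C$, and hence $t^k\in t^jC$ for all $j$. For $R=V/t^{kn+1}$, the element $t^k$ thus lies in the kernel of
\[
R\to\pi_0(R\otimes_AB)=C/t^{kn+1}C .
\]
Its $n$-th power is nonzero, which contradicts Lemma~\ref{elements}.

Therefore $\overline C$ is faithfully flat over $V$. It has primes $\mathfrak q\subset\mathfrak q'$ lying over $(0)\subset(t)$. Any valuation ring dominating $(\overline C/\mathfrak q)_{\mathfrak q'}$ provides the required lift.\qedhere
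\end{itemize}
\end{proof}

Together with Theorem~\ref{converse}, this gives:

\begin{coro}
Let $A$ be a quasi-excellent ring of finite dimension, or a Noetherian local ring. An ordinary commutative $A$-algebra $B$ is descendable if and only if $\Spec B\to\Spec A$ is a universal submersion. In particular, every integral extension of $A$ is descendable, including the absolute integral closure when $A$ is a domain.
\end{coro}

\begin{rem}[The bound for regular rings is attained]
Let $(A,\mathfrak m)$ be regular local of dimension $d\ge1$, with $\mathfrak m=(x_1,\dots,x_d)$. The charts of the blow-up of $\mathfrak m$ give a v-cover with ring $B=\prod_iA[\mathfrak m/x_i]$. For $\mathfrak a=(x_1^d,\dots,x_d^d)$, we have $\mathfrak m^dB=\mathfrak aB$. If $\ph(B)=n$, then Lemma~\ref{elements} for $R=A/\mathfrak a$ gives $\mathfrak m^{dn}\subseteq\mathfrak a$. Since $(x_1\cdots x_d)^{d-1}\notin\mathfrak a$, we get $n\ge d$. So $\ph(B)=d$.
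\end{rem}

\begin{rem}[General Noetherian schemes]
Theorem~\ref{schemes} does not hold for every Noetherian scheme, even in dimension one (compare \cite[Example~10.6]{Splinters}). Hochster's construction \cite{Hochster} gives a one-dimensional Noetherian domain $A$ that has among its local rings, for each $n\ge2$, the local ring at the origin of $L_n[t^n,t^{n+1}]$ for some field $L_n$. The normalization $B$ of $A$ gives a universal submersion. In the $A$-algebra
\[
R=L_n[t^n,t^{n+1}]/(t^n)\cong L_n[s]/(s^n),
\]
the element $s=t^{n+1}$ vanishes after base change to $B$. By Lemma~\ref{elements}, $\ph(B)\ge n$ for all $n$. Thus $A\to B$ is not of descent, although by Theorem~\ref{schemes} it is of effective descent over every local ring of $A$.
\end{rem}

\end{document}
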